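\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title[Liftable braids of Lefschetz fibrations]{The liftable braids of a Lefschetz fibration over the sphere always have infinite index and trivial core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every Lefschetz fibration over $S^2$ with a singular fiber, the braids that lift to the total space form a subgroup of infinite index that contains no non-trivial normal subgroup. Over a base of positive genus, the index is infinite when there are sufficiently many singular fibers.
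\end{abstract}

\maketitle

Let $\pi\colon X\to B$ be a Lefschetz fibration over a closed oriented surface, with closed regular fiber $S$ of genus $g\geq 1$ and set of critical values $\Delta$. We always assume that $n=|\Delta|>0$, that each singular fiber has one node, and that the vanishing cycles are essential. We call the elements of the mapping class group $MCG(B,\Delta)$ \emph{braids}. A braid is \emph{liftable} if it is covered by an orientation-preserving, fiber-preserving diffeomorphism of $X$. The liftable braids form a subgroup $\Br(\pi)$.

By theorems of Moishezon and Matsumoto (see \cite[Section 2]{Ja1}), $\Br(\pi)$ is the stabilizer of the conjugacy class of the monodromy $\rho\colon\pi_1(B\setminus\Delta)\to MCG(S)$. Thus its index is the size of the Hurwitz orbit of $\rho$. This stabilizer appears in the study of symplectomorphisms and Lagrangian spheres through pencils \cite{AMP,Do}, and for fibrations over a disk it can have finite index \cite{Ja1}. A braid is \emph{universal} if all of its conjugates are liftable, that is, if it lies in the normal core of $\Br(\pi)$.

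This leads to two questions: \emph{Does $\Br(\pi)$ have infinite index for every Lefschetz fibration over $S^2$? Is the identity the only universal braid?}

Both come from the work of Jackson. In \cite{Ja1} she proved that the index is infinite for $g=1$ (where it also follows from \cite{LLL}), for self-fiber sums, for three standard hyperelliptic families, and for holomorphic genus two fibrations with non-separating vanishing cycles. Over other bases she treated four-fold self-fiber sums. In \cite{Ja2} she studied universal braids for $g=1$, using Zariski density of Hurwitz orbits in the $SL_2$-character variety. The general case was left open, even for $g=2$.

In this note we answer both questions affirmatively in every genus. The method comes from Ito's work on exchange moves \cite{It}. He shows that the braids $A\tau^kB\tau^{-k}$ produced by a non-degenerate exchange move have unbounded entropy, by applying Fathi's theorem \cite{Fa} on the subsurface filled by the twisting curves. Twisting the base of a Lefschetz fibration changes its monodromies in the same pattern.

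\begin{definition}
A \emph{factorization} of $\pi\colon X\to S^2$ is the tuple $(t_1,\dots,t_n)$ of monodromies given by a system of disjoint vanishing paths. Here $t_i=T_{v_i}$ is the Dehn twist along the $i$-th vanishing cycle, and $t_1\cdots t_n=1$.

Let $\gamma$ be the curve surrounding the first $m$ paths, so that its monodromy is $\mu=t_1\cdots t_m$. The \emph{$k$-iterated twist} along $\gamma$ is the tuple
\[ (t_1,\dots,t_m,\ \mu^kt_{m+1}\mu^{-k},\dots,\mu^kt_n\mu^{-k}). \]
\end{definition}

The $k$-iterated twist is again a factorization of $\pi$, obtained by twisting the paths along $\gamma$. Every simple closed curve in $S^2\setminus\Delta$ occurs as $\gamma$ for some system of paths. Every subword $t_{i_1}\cdots t_{i_m}$ with $i_1<\dots<i_m$ is the monodromy of a simple closed curve.

From now on, a \emph{curve} is the isotopy class of an essential, non-peripheral simple closed curve. For a curve $\delta$ in $B\setminus\Delta$, let $\ent(\delta)$ be the topological entropy of the mapping class $\rho(\delta)$. Since entropy is a conjugacy invariant,
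\begin{equation}\label{eq:inv}
\ent(\beta(\delta))=\ent(\delta)\qquad\text{for all }\beta\in\Br(\pi).
\end{equation}

\begin{theorem}\label{theorem:main}
Let $\pi\colon X\to S^2$ be a Lefschetz fibration.
\begin{enumerate}
\item[(i)] There is a pants decomposition $P$ of $S^2\setminus\Delta$ such that the product $\tau$ of the Dehn twists along $P$ satisfies $\lim_{k\to\infty}\ent(\tau^k(\delta))=\infty$ for every curve $\delta\notin P$.
\item[(ii)] For every finite set $F$ of non-trivial braids, there is a braid $\varphi$ such that no element of $\varphi F\varphi^{-1}$ is liftable.
\end{enumerate}
In particular, $\Br(\pi)$ has infinite index, and the identity is the only universal braid.
\end{theorem}

The first step of the proof can be adapted to other bases.

\begin{theorem}\label{theorem:genus}
If $B$ has genus $h\geq1$ and $n>42gh$, then $\Br(\pi)$ has infinite index.
\end{theorem}

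We recall some standard facts from \cite{MP}, reading pseudo-Anosov as Anosov when $g=1$. For a pseudo-Anosov $\mu$, let $E(\mu)$ be the stabilizer of its pair of invariant projective foliations. This group is virtually cyclic and its elements of infinite order are pseudo-Anosov, so it contains no non-trivial multitwist. Two pseudo-Anosov classes have either the same pair of foliations or disjoint pairs. In the second case they are called \emph{independent}. Thus $\mu$ and $f\mu^{\pm1}f^{-1}$ are independent if and only if $f\notin E(\mu)$.

In place of Fathi's theorem we use its well-known counterpart for powers of pseudo-Anosov classes.

\begin{proposition}\label{prop:power}
Let $\nu_1,\dots,\nu_r\in MCG(S)$ be pseudo-Anosov and let $f_1,\dots,f_r\in MCG(S)$. Assume that $\nu_j$ and $f_j\nu_{j+1}f_j^{-1}$ are independent for all $j\in\Z/r\Z$. Then $w_k=\nu_1^kf_1\cdots\nu_r^kf_r$ is pseudo-Anosov for large $k$, and its entropy tends to $\infty$ as $k\to\infty$.
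\end{proposition}

\begin{proof}
The curve graph of $S$ is hyperbolic and each $\nu_j$ acts on it loxodromically \cite{MM1}. Fix a vertex $o$ and put $x_j=\nu_1^kf_1\cdots\nu_j^kf_j(o)$ for $j\geq0$. Then $d(x_{j-1},x_j)\geq ck-C$, where $c>0$ and $C$ do not depend on $j$ or $k$. The Gromov product of $x_{j-1}$ and $x_{j+1}$ at $x_j$ equals that of $f_j^{-1}\nu_j^{-k}(o)$ and $\nu_{j+1}^kf_{j+1}(o)$ at $o$. It is bounded in $k$, because these two sequences converge to distinct points at infinity.

The local-to-global principle \cite[Chapter 5]{GH} now gives $d(x_0,x_j)\geq j(ck-C')$ for large $k$. So the stable translation length of $w_k$ tends to $\infty$, and $w_k$ is eventually pseudo-Anosov. Its entropy is its translation length on Teichm\"uller space. This also tends to $\infty$, since the systole map to the curve graph is coarsely Lipschitz \cite{MM1}.
\end{proof}

\begin{remark*}
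We also use two theorems of Smith on Lefschetz fibrations over $S^2$: some vanishing cycle is non-separating \cite{Sm1}, and no curve in $S$ is invariant under the whole monodromy group \cite{Sm2}.

Three other ideas are borrowed. Finding an eigenvalue from the sign of a determinant goes back to A'Campo \cite{AC}. Twisting by high powers to prevent cancellation goes back to Baumslag \cite{Ba}. Pants decompositions with loxodromic monodromy were constructed for $PSL_2(\mathbb{C})$ by Gallo, Kapovich and Marden \cite{GKM}.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We first find one curve of positive entropy. Iterated twists then improve it to a curve with pseudo-Anosov monodromy, and finally to a pants decomposition by such curves. We write $f_*$ for the action of $f\in MCG(S)$ on $H=H_1(S;\R)$.

\begin{claim}\label{claim:A}
There is a curve in $S^2\setminus\Delta$ whose monodromy has a real eigenvalue less than $-1$ on $H$.
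\end{claim}

\begin{proof}[Proof of Claim \ref{claim:A}]
Fix a factorization and orient its vanishing cycles. With a suitable sign of the intersection form, $(t_i)_*=1+N_i$, where $N_ix=\langle x,v_i\rangle v_i$. Consider
\[ D(s_1,\dots,s_n)=\det\bigl(1+(1+s_1N_1)\cdots(1+s_nN_n)\bigr). \]
Since each $N_i$ has rank at most one, $D$ is affine in each variable. Its values at the vertices of $[0,1]^n$ are the numbers $\det(1+\mu_*)$, where $\mu$ runs over the subwords. If one of them is negative, then the polynomial $\det(z+\mu_*)$ has a root $z>1$, and we are done.

Suppose that they are all non-negative. For $0\leq s<1$, the number $D(s,\dots,s)$ is a convex combination of the values at the vertices, with positive weight on $D(0,\dots,0)=2^{2g}$. Also $D(1,\dots,1)=2^{2g}$. Hence the loop of symplectic matrices
\[ M(s)=(1+sN_1)\cdots(1+sN_n),\qquad 0\leq s\leq 1, \]
never has $-1$ as an eigenvalue.

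Put $u_i=(1+sN_1)\cdots(1+sN_{i-1})v_i$. Then $M'M^{-1}$ is the map $y\mapsto\sum_i\langle y,u_i\rangle u_i$. For $x\in H$, set
\[ q(s)=-\langle x,(1+M(s))^{-1}x\rangle,\qquad y=M(1+M)^{-1}x. \]
The symplectic adjoint of $(1+M)^{-1}$ is $M(1+M)^{-1}$, so
\[ q'(s)=\langle x,(1+M)^{-1}M'(1+M)^{-1}x\rangle=\langle y,M'M^{-1}y\rangle=\sum_i\langle y,u_i\rangle^2\geq0. \]
Some $v_i$ is non-zero in $H$ by \cite{Sm1}, so we can choose $x$ with $q'(0)=\frac14\sum_i\langle x,v_i\rangle^2>0$. This contradicts $q(0)=q(1)=0$.
\end{proof}

The next claim is needed only to exclude the braids of the four-punctured sphere that fix every curve.

\begin{claim}\label{claim:B}
We have $n\geq5$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:B}]
A transvection is unipotent. So each side of the curve in Claim \ref{claim:A} carries two vanishing cycles that are linearly independent in $H$, and $n\geq4$. Suppose that $n=4$. Then all vanishing cycles are non-separating. The abelianization of $MCG(S)$ is $\Z/12\Z$ for $g=1$ and $\Z/10\Z$ for $g=2$, so $g\geq3$.

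Now $X$ is symplectic with symplectic fibers \cite[Theorem 10.2.18]{GS}. We have $\chi(X)=8-4g$ and $b_1(X)\leq2g-2$, so $b_2(X)\leq 2$. The class $[S]$ is non-zero and has square zero. Therefore $b_2(X)=2$, $b_1(X)=2g-2$, $\sigma(X)=0$ and $c_1^2(X)=16-8g\leq-8$.

By Liu's theorem \cite{Liu}, a minimal symplectic $4$-manifold with $c_1^2<0$ is ruled. Applying this to the minimal model and using $b_2(X)=2$, we see that $X$ is a symplectic $S^2$-bundle over a surface $C$ of genus $g-1$. The class $[S]$ is not a positive multiple of the sphere class, by the adjunction formula. Since $[S]^2=0$, adjunction then gives $\chi(S)=d\,\chi(C)$, where $d>0$ is the degree of $S\to C$. By \cite{Ed}, such a map is homotopic to a covering, so it is $\pi_1$-injective. This is impossible, because the vanishing cycles are null-homotopic in $X$.
\end{proof}

\begin{claim}\label{claim:C}
There is a curve in $S^2\setminus\Delta$ with pseudo-Anosov monodromy.
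\end{claim}

\begin{proof}[Proof of Claim \ref{claim:C}]
By Claim \ref{claim:A} and the Nielsen--Thurston classification, the monodromy of some curve has a pseudo-Anosov component. Choose a curve $\gamma$ and a pseudo-Anosov component $Z$ of $\mu=\rho(\gamma)$ so that $Z$ has the largest possible complexity. Suppose that $Z\neq S$, and take a factorization with
\[ \mu=t_1\cdots t_m=(t_{m+1}\cdots t_n)^{-1}. \]
Neither product is supported outside $Z$. So some $v_i$ with $i\leq m$ and some $v_j$ with $j>m$ cannot be isotoped off $Z$. By \cite{Sm2}, some vanishing cycle crosses $\partial Z$, so we may assume that $v_i$ or $v_j$ does.

Put $a=v_i$ and $b=\mu^k(v_j)$, where $\mu^k$ preserves $Z$ and its boundary curves. Then $T_aT_b$ is a subword of the $k$-iterated twist along $\gamma$, so it is the monodromy of a curve. As $k\to\infty$, the distance between the subsurface projections of $a$ and $b$ to $Z$ tends to $\infty$ \cite{MM1,MM2}. Hence for large $k$ we have $i(a,b)\geq3$, and every curve that cannot be isotoped off $Z$ crosses $a$ or $b$.

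It follows that the subsurface $Z'$ filled by $a$ and $b$ contains $Z$. It has larger complexity, because $a$ or $b$ crosses $\partial Z$. By Thurston's construction \cite[Theorem 14.1]{FM}, $T_aT_b$ is pseudo-Anosov on $Z'$. This contradicts the choice of $Z$.
\end{proof}

Fix a curve $\gamma$ as in Claim \ref{claim:C}, and put $\mu=\rho(\gamma)$ and $E=E(\mu)$. The next claim supplies the non-degeneracy needed to iterate the twist along $\gamma$.

\begin{claim}\label{claim:D}
Let $(s_1,\dots,s_r)$ be a tuple of right-handed Dehn twists whose product lies in $E$. After Hurwitz moves, $s_1\cdots s_p\notin E$ for all $0<p<r$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:D}]
Let $p$ be the least positive integer with $s_1\cdots s_p\in E$, and choose the tuple in its Hurwitz class so that $p$ is as large as possible. Suppose that $p<r$, and put $s=s_p$. The product $s_{p+1}\cdots s_r$ lies in $E$, so it is not a positive power of $s$. Hence one of its factors $t$ differs from $s$. Hurwitz moves among these factors bring $t$ to position $p+1$.

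One more move replaces the pair $(s,t)$ by $(t,t^{-1}st)$ or by $(sts^{-1},s)$. This multiplies $s_1\cdots s_p$ on the right by $s^{-1}t$ or by $ts^{-1}$ respectively, and leaves the shorter initial products unchanged. By the maximality of $p$, both $s^{-1}t$ and $ts^{-1}$ lie in $E$. There are three cases, according to the intersection number of the curves of $s$ and $t$.

If it is zero, then $s^{-1}t$ is a non-trivial multitwist. If it is one, then $s^{-1}t$ and $ts^{-1}$ act on the plane in $H$ spanned by the two curves as free generators of the commutator subgroup of $SL_2(\Z)$. If it is at least two, then $s$ and $t$ generate a free group of rank two \cite[Theorem 3.14]{FM}, in which $s^{-1}t$ and $ts^{-1}$ do not commute. So $E$ contains a non-trivial multitwist or a non-abelian free group, a contradiction.
\end{proof}

\begin{claim}\label{claim:E}
There is a pants decomposition $P$ of $S^2\setminus\Delta$ such that every curve of $P$ has pseudo-Anosov monodromy and every pair of pants has a puncture.
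\end{claim}

\begin{proof}[Proof of Claim \ref{claim:E}]
Take a factorization with $\mu=t_1\cdots t_m$, where $2\leq m\leq n-2$. Apply Claim \ref{claim:D} to $(t_1,\dots,t_m)$ and to $(t_{m+1},\dots,t_n)$. Since $\mu\in E$, afterwards none of the elements
\[ A_p=t_p\cdots t_m\quad(2\leq p\leq m),\qquad B_q=t_{m+1}\cdots t_q\quad(m+1\leq q\leq n-1) \]
lies in $E$. In the $k$-iterated twist along $\gamma$, the curve surrounding the paths with indices in $[p,q]$ has monodromy
\[ A_p\,\mu^kB_q\,\mu^{-k}. \]
By Proposition \ref{prop:power}, all of these are pseudo-Anosov when $k$ is large. The $n-3$ nested intervals
\[ [m,m+1]\subset[m-1,m+1]\subset\dots\subset[2,m+1]\subset[2,m+2]\subset\dots\subset[2,n-1] \]
give the required pants decomposition.
\end{proof}

We now prove (i) for this $P$. Put a curve $\delta\notin P$ in minimal position with $P$. It is cut into arcs $\delta_1,\dots,\delta_r$ with $r\geq1$. Let $\ell_j$ be the curve of $P$ through the initial point of $\delta_j$, viewed as a loop based there. For suitable orientations of these loops, $\tau^k(\delta)$ is homotopic to $\ell_1^k\delta_1\cdots\ell_r^k\delta_r$. After joining the initial points to the base point, we get
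\[ \rho(\tau^k(\delta))=\nu_1^kf_1\cdots\nu_r^kf_r \]
up to conjugacy, where $\nu_j=\rho(\ell_j)$ is pseudo-Anosov and $f_j=\rho(\delta_j)$.

Suppose that $\nu_j$ and $f_j\nu_{j+1}f_j^{-1}$ are not independent, and let $Q$ be the pair of pants containing $\delta_j$. If $\delta_j$ joins different boundary components of $Q$, then these two elements generate $\rho(\pi_1(Q))$. Otherwise, closing up $\delta_j$ along $\ell_j$ gives a loop $x$ that generates $\pi_1(Q)$ together with $\ell_j$. In this case $f_j\nu_{j+1}f_j^{-1}=\rho(x)\nu_j^{\pm1}\rho(x)^{-1}$, so $\rho(x)\in E(\nu_j)$. In both cases $\rho(\pi_1(Q))\subset E(\nu_j)$. But $Q$ has a puncture, whose monodromy is a Dehn twist. This contradiction shows that Proposition \ref{prop:power} applies, which proves (i).

To prove (ii), consider the space $PMF$ of projective measured foliations on $S^2\setminus\Delta$. The attracting points of pseudo-Anosov braids are dense in it \cite{MP}. Suppose that a braid $\beta$ fixes pointwise a neighborhood of the attracting point of a pseudo-Anosov braid $\vartheta$. Then $\beta$ commutes with some $\vartheta^r$, $r>0$. For every curve $c$, it fixes $\vartheta^{rl}(c)$ when $l$ is large, so it fixes $c$. Since $n\geq5$, this forces $\beta=1$ \cite[Section 3.4]{FM}. Thus the fixed set in $PMF$ of a non-trivial braid is closed and nowhere dense.

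Choose a pseudo-Anosov braid $\vartheta$ whose attracting point $\Lambda$ is moved by every $\beta\in F$, and fix $c\in P$. As $l\to\infty$, all curves of $\vartheta^l(P)$ converge to $\Lambda$, whereas $\beta\vartheta^l(c)$ converges to $\beta(\Lambda)$. So we can fix $l$ such that
\[ \delta_\beta=\vartheta^{-l}\beta\vartheta^l(c)\notin P\qquad\text{for all }\beta\in F. \]
Put $\varphi=\tau^k\vartheta^{-l}$. Then $\varphi\beta\varphi^{-1}$ sends $c$ to $\tau^k(\delta_\beta)$. By (i), for large $k$ we have $\ent(\tau^k(\delta_\beta))>\ent(c)$ for all $\beta\in F$. By \eqref{eq:inv}, none of the braids $\varphi\beta\varphi^{-1}$ is liftable. This proves (ii).

By (ii), the normal core of $\Br(\pi)$ is trivial. Since $MCG(S^2,\Delta)$ is infinite, the index of $\Br(\pi)$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:genus}]
Take a system of vanishing paths in a disk containing $\Delta$. Let $L$ be the Seifert matrix of the thimbles, normalized to be triangular with ones on the diagonal. We use three formulas of Picard--Lefschetz theory \cite[Chapter 2]{AGV}.
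\begin{itemize}
\item The matrix $L-L^T$ is the intersection matrix of the vanishing cycles, up to sign.
\item The principal minor of $L+L^T$ corresponding to a subword $\mu$ of length $m$ is $2^{m-2g}\det(1+\mu_*)$.
\item Each $x$ in $K=\{x\in\R^n \mid \sum x_iv_i=0\text{ in }H\}$ gives a class in $H_2(X;\R)$ of square $-x^TLx$.
\end{itemize}

Suppose that $\det(1+\mu_*)\geq0$ for all subwords. Then $L+L^T$ is positive semi-definite. The subspace $K$ has codimension at most $2g$, and $L$ is symmetric on it. Since $L$ is invertible, the radical of $L|_K$ has dimension at most $2g$. Hence $b_2^-(X)\geq n-4g$.

On the other hand, $\chi(X)=4(g-1)(h-1)+n$ and $b_1(X)\leq2g+2h$, so $b_2(X)\leq n+4gh+2$. It follows that $\sigma(X)\leq4gh+8g+2-n$, and
\[ c_1^2(X)=2\chi(X)+3\sigma(X)\leq20gh+16g-8h+14-n\leq42gh-n<0. \]
This contradicts Stipsicz's theorem that $c_1^2\geq0$ for relatively minimal Lefschetz fibrations with $g,h\geq1$ \cite{St}. Therefore some curve $\gamma$ bounding a disk in $B$ has monodromy $\mu$ with an eigenvalue less than $-1$.

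We show that $T_\gamma^k$ is not liftable for $k\neq0$. Take the base point on $\gamma$, and let $G_1$ and $G_2$ be the monodromy groups of the two sides. For a suitable orientation of $\gamma$, precomposing $\rho$ with $T_\gamma^k$ conjugates $G_1$ by $\mu^k$ and fixes $G_2$. If $T_\gamma^k$ is liftable, then $\mu^k=z_2z_1$ with $z_i$ centralizing $G_i$.

The elements $z_1,z_2,\mu$ commute. Let $z_{1,j},z_{2,j},\mu_j$ be their joint eigenvalues on $H\otimes\mathbb{C}$. The group $G_i$ preserves each generalized eigenspace of $z_i$. Within $G_i$, the element $\mu$ is a product of commutators and of Dehn twists or their inverses, so it has determinant one on each of these spaces. Hence $\sum_j\log|z_{i,j}|\log|\mu_j|=0$ for $i=1,2$. Adding the two equations gives $k\sum_j(\log|\mu_j|)^2=0$, a contradiction.
\end{proof}

Applied to a curve surrounding two critical values, Theorem \ref{theorem:main} and its proof also sharpen the theorem of \cite{Sm2}: every Lefschetz fibration over $S^2$ has a factorization in which two of the vanishing cycles already fill the fiber.

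The statement on universal braids fails over bases of genus $h\geq2$. Pushing the boundary $c$ of a genus $h$ subsurface of $S$ expresses $T_c^{2h-2}$ as a product of $h$ commutators of elements that commute with $T_c$. Every half twist is liftable in the resulting fibration, so half twists are universal. For the index, our argument leaves open the fibrations with few singular fibers.

\begin{question}
Does $\Br(\pi)$ have infinite index when $B$ has genus $h\geq1$ and $0<n\leq42gh$?
\end{question}

\begin{thebibliography}{GKM}
\bibitem[AC]{AC} N. A'Campo, \emph{Sur les valeurs propres de la transformation de Coxeter}, Invent. Math. 33 (1976).
\bibitem[AGV]{AGV} V. Arnold, S. Gusein-Zade and A. Varchenko, \emph{Singularities of differentiable maps II}, Birkh\"auser, 1988.
\bibitem[AMP]{AMP} D. Auroux, V. Mu\~noz and F. Presas, \emph{Lagrangian submanifolds and Lefschetz pencils}, J. Symplectic Geom. 3 (2005).
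\bibitem[Ba]{Ba} G. Baumslag, \emph{On generalised free products}, Math. Z. 78 (1962).
\bibitem[Do]{Do} S. Donaldson, \emph{Lefschetz pencils and mapping class groups}, in Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. 74, 2006.
\bibitem[Ed]{Ed} A. Edmonds, \emph{Deformation of maps to branched coverings in dimension two}, Ann. of Math. 110 (1979).
\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.
\bibitem[Fa]{Fa} A. Fathi, \emph{Dehn twists and pseudo-Anosov diffeomorphisms}, Invent. Math. 87 (1987).
\bibitem[GKM]{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000).
\bibitem[GH]{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.
\bibitem[GS]{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
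\bibitem[It]{It} T. Ito, \emph{A non-degenerate exchange move always produces infinitely many non-conjugate braids}, arXiv preprint, 2019.
\bibitem[Ja1]{Ja1} F. Jackson, \emph{How large is the braid monodromy of low-genus Lefschetz fibrations?}, arXiv:2510.04389.
\bibitem[Ja2]{Ja2} F. Jackson, \emph{Universal braids for elliptic fibrations: from character varieties to Coxeter's factor groups}, arXiv:2608.19138.
\bibitem[LLL]{LLL} Y. H. J. Lam, A. Landesman and D. Litt, \emph{Finite braid group orbits on $SL_2$-character varieties}, arXiv preprint, 2023.
\bibitem[Liu]{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).
\bibitem[MM1]{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. 138 (1999).
\bibitem[MM2]{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).
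\bibitem[MP]{MP} J. McCarthy and A. Papadopoulos, \emph{Dynamics on Thurston's sphere of projective measured foliations}, Comment. Math. Helv. 64 (1989).
\bibitem[Sm1]{Sm1} I. Smith, \emph{Lefschetz fibrations and the Hodge bundle}, Geom. Topol. 3 (1999).
\bibitem[Sm2]{Sm2} I. Smith, \emph{Geometric monodromy and the hyperbolic disc}, Q. J. Math. 52 (2001).
\bibitem[St]{St} A. Stipsicz, \emph{Chern numbers of certain Lefschetz fibrations}, Proc. Amer. Math. Soc. 128 (2000).
\end{thebibliography}

\end{document}
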